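\documentclass[journal,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Optical Priority Queues of Exponential Size from One Switch and Fiber Delay Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Optical packets cannot be held still, so optical buffers are built from switches and fiber delay lines. A basic question is how large a priority queue can be emulated exactly by one crossbar switch with $M$ delay lines in feedback. The buffer is known to be at most exponential in $M$, while the best previous constructions reach $2^{\Theta(\sqrt M)}$. We give a deterministic construction with buffer $2^{\Theta(M)}$. More generally, we show that a priority queue with $n$ inputs, $n$ outputs and buffer $B$ needs exactly $\Theta(n\log(1+B/n))$ delay lines, for all $n$ and $B$. The construction rests on (i) giving each packet a phase, so that packets of neighboring priorities reach the switch at evenly spread times, and (ii) handling packets in frames, which makes the rounding errors of this spreading harmless. For $n=1$ we also lower the base in the exponential upper bound from $2$ to $3/2$. The optimal base is not determined.
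\end{abstract}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{A}{n} all-optical packet switch needs somewhere to keep packets that compete for one link. The usual storage device is the fiber delay line (FDL), which returns a packet a fixed time after accepting it. A crossbar switch can pass a packet through several FDLs in turn, and the aim is to do this so that the system behaves exactly like an electronic queue. For first in first out (FIFO) multiplexers, FIFO queues and last in first out (LIFO) queues with buffer $B$, it is known that $O(\log B)$ FDLs suffice \cite{mux,fifo,lifo}.

This paper concerns \emph{priority queues}. Packets arrive with arbitrary priorities, a departure request must be answered at once by the packet of highest priority, and an overflow must drop the packet of lowest priority. Neither the time at which a packet will leave nor its place in the order of departures is known when it arrives.

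We use the feedback model of Sarwate and Anantharam \cite{sa}, in which $M$ FDLs join $M$ outputs of an $(M+2)\times(M+2)$ switch to $M$ of its inputs. They bounded the buffer by $2^M+1$ and achieved $\Theta(M^2)$. Later constructions reached $\Theta(M^3)$ \cite{chiu2} and $\Theta(M^c)$ for every fixed $c$ \cite{datta}. Tang, Wang, Nguyen, Ye and Lu \cite{tang} then obtained $2^{\Theta(\sqrt M)}$. Cheng \emph{et al.} \cite{cheng22} improved the constant in that exponent, and to our knowledge no larger order of growth has been achieved. Two problems are posed in \cite{tang}: to close the gap to the exponential bound, and to extend the improvement to queues with several inputs and outputs.

We settle both up to a constant factor in the number of FDLs. Let $M_n(B)$ be the least number of FDLs with which one switch can emulate a priority queue with $n$ inputs, $n$ outputs and buffer $B$. We prove that, for an absolute constant $C$ and all $n,B\ge1$,
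\begin{equation}
\label{eq:main}
 n\ln(1+B/n)\le M_n(B)\le C\,n\ln(1+B/n).
\end{equation}
In particular, the largest buffer obtainable for $n=1$ from $M$ FDLs is $2^{\Theta(M)}$. The emulation is exact for every input sequence, with no speedup and no added delay. The constant $C$ is large, so the result concerns the order of growth rather than practical sizes. There are two main ideas.

\begin{itemize}
\item \emph{Balanced phases.} A packet may enter an FDL of delay $2^s$ only at times congruent to its phase modulo $2^s$. We keep the phases of packets with neighboring priorities nearly equidistributed, so that few packets want FDLs of the same delay at once. This requires occasionally giving packets new phases. One shared server does so at a rate proportional to the traffic, and it takes the place of the separate multiplexers that \cite{tang} uses at each scale.

\item \emph{Frames.} The equidistribution has additive errors that are polynomial in $\log B$. They are harmless for a queue that handles at least that many packets per slot. We build such a queue first, and then run it slowly, with each of its slots spread over many real slots. This costs only a constant factor.
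\end{itemize}

Sec.~\ref{sec:prelim} fixes the model and collects some elementary facts. Sec.~\ref{sec:construction} describes the construction and derives \eqref{eq:main} from a theorem about high-rate queues, which is proved in Sec.~\ref{sec:proof}. Related work is discussed in Sec.~\ref{sec:related}, and Sec.~\ref{sec:conclusion} concludes.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Assumptions and Basic Network Elements}

Time is divided into slots $t=0,1,\ldots$, and a link carries at most one packet per slot. A \emph{switch} connects its inputs to its outputs by any permutation, chosen anew in each slot, and stores nothing. An \emph{FDL of delay $d\ge1$} accepts at most one packet per slot and returns it $d$ slots later.

A system consists of one switch and some FDLs in feedback, and it starts empty. A packet is \emph{at the switch} in a slot if it arrives from outside or comes out of an FDL in that slot. It must then leave the system or enter an FDL in the same slot. Several systems that hand packets to one another in a fixed order within a slot can share one switch, so we only count FDLs.

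Priorities are distinct real numbers that never change. As in \cite{tang}, the controller of the switch knows the ranks of the packets in the system and the current requests. It knows nothing about the future.

\subsection{Priority Queues}

The packets \emph{present} in a slot are those stored after the previous slot together with the new arrivals.

\begin{definition}[\textbf{Priority queue}]
\label{def:pq}
An $(n,B)$-priority queue behaves as follows in each slot $t$. At most $n$ packets arrive, and $c(t)\in\{0,\ldots,n\}$ departures are requested. The $c(t)$ present packets of highest priority depart, or all present packets if there are fewer. If more than $B$ packets remain, those of lowest priority are lost until $B$ remain. All other packets are stored.
\end{definition}

For $n=1$ this is the queue defined by properties (P1)--(P5) in \cite{tang}. At most $n$ packets are lost in a slot, so a realization with $M$ FDLs uses an $(M+2n)\times(M+2n)$ switch.

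\subsection{Double-Ended Queues}

It is convenient to treat departures and losses alike.

\begin{definition}[\textbf{Double-ended queue}]
A double-ended queue of rate $m$ and capacity $N$ accepts at most $m$ packets in each slot. It then removes, on request, up to $m$ of the present packets of highest priority and up to $m$ of those of lowest priority. Its user guarantees that at most $N$ packets are present in any slot.
\end{definition}

An $(n,B)$-priority queue is one way of using a double-ended queue of rate $n$ and capacity $B+n$.

The \emph{depth} $\delta_p(t)$ of a packet $p$ is the smaller of its rank from the top and its rank from the bottom among the packets present in slot $t$. Ranks start at $1$. At most $2r$ packets have depth at most $r$, and a packet that is removed has depth at most $m$. Each of the two ranks changes by at most $m$ per slot, so
\begin{equation}
\label{eq:lip}
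 |\delta_p(t)-\delta_p(t')|\le m|t-t'|
\end{equation}
whenever $p$ is present in both slots.

\subsection{Balanced Phases}

An \emph{interval} of a set $G$ of packets is a subset that is consecutive in the priority order of $G$. An \emph{end segment} is an initial or a final interval.

\begin{definition}[\textbf{Balance}]
Let each packet of $G$ carry an integer, called its phase. Then $G$ is $(s,\epsilon)$-balanced if every interval $I$ of $G$ has at most $|I|/2^s+\epsilon$ packets with phase in any one residue class modulo $2^s$.
\end{definition}

Three facts are immediate. Deleting end segments preserves balance. In a disjoint union the errors $\epsilon$ add. A $(j,\epsilon)$-balanced set is $(s,2^{j-s}\epsilon)$-balanced for $s\le j$.

The next lemma repeats the two-coloring step used to route Bene\v{s} networks \cite{looping}.

\begin{lemma}
\label{lem:two}
Let $X$ be a finite set with two linear orders, and let $\ell\ge0$. There are phases in $[0,2^\ell)$ for which $X$ is $(s,2)$-balanced with respect to each order, for every $s\le\ell$.
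\end{lemma}

\begin{proof}
Choose the binary digits of the phases starting from the lowest. Suppose $s$ digits have been chosen and the claim holds for $s$, as it does for $s=0$. Within each residue class modulo $2^s$, pair the first element with the second, the third with the fourth, and so on, once for each order. A union of two matchings is bipartite, so we can choose the next digit to differ on every pair. Among any $a$ elements of the class that are consecutive in one of the orders, each digit then occurs at most $a/2+1$ times. Hence an interval $I$ of $X$ has at most $(|I|/2^s+2)/2+1=|I|/2^{s+1}+2$ elements in each class modulo $2^{s+1}$.
\end{proof}

\section{Construction of Optical Priority Queues}
\label{sec:construction}

\subsection{Motivation}

At rate $m$, a packet of depth about $m2^s$ can safely spend about $2^s$ slots in an FDL. There are $O(m2^s)$ such packets, so $O(m)$ FDLs of delay $2^s$ have room for them. The difficulty, already identified in \cite{tang}, is that too many of them may reach the switch together. This cannot happen if they visit the switch according to balanced phases.

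We obtain balanced phases in two ways. The cheap way is to group packets by age and add one binary digit to the phase each time the age doubles. This never disturbs the current schedule of a packet. However, it only balances intervals that are not much shorter than the group.

The expensive way is to choose entirely new phases by Lemma~\ref{lem:two}. This balances all intervals, but each packet must pass through short FDLs to get onto its new schedule. We use it when a packet comes much closer to an end of the queue than its age would suggest. A packet is \emph{fetched} in this way at most once. Fetched packets that stay in the queue have their phases renewed again and again, but there are few of them.

\subsection{Description of the Construction}
\label{sec:wide}

We first construct a double-ended queue of high rate. Fix integers
\[
 \ell\ge32,\qquad m\ge128\ell^4,\qquad N\le m2^{\ell/2}.
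\]
Let $K=2^k$ be the power of two with $16\ell^2\le K<32\ell^2$, and let $\mu=26m$. Since $32\ell^2\le2^{\ell/2}$, we have $k<\ell$ and
\begin{equation}
\label{eq:cap}
 N\le m2^{\ell}/K.
\end{equation}

\subsubsection{Structure}
The hardware consists of $302m$ FDLs of delay $2^s$ for each $s=0,\ldots,\ell-1$. Everything else is bookkeeping in the controller.

The present packets are divided into \emph{buckets} $P_0,\ldots,P_\ell$. Each $P_j$ is divided further into a \emph{raw part} $R_j$ and some \emph{runs}. Every packet has a \emph{recorded phase}.

Phases are renewed by \emph{jobs}. A job of level $i\ge1$ is a set $X$ of packets from one bucket. It is \emph{opened} in a slot $t_0$ divisible by $2^i$, \emph{released} in slot $t_0+2^{i-1}$, and \emph{closed} in slot $t_0+2^i$. It is \emph{open} in the slots $t_0,\ldots,t_0+2^i-1$.

When a job is opened, the recorded phases of its packets are called their \emph{old phases}. Let $y$ be the largest number of packets of $X$ whose old phases agree modulo $2^i$. The controller forms a \emph{list} of $y2^i$ \emph{entries} and writes each packet in a position congruent to its old phase modulo $2^i$. The other entries are blank. It then chooses \emph{new phases} for $X$ by Lemma~\ref{lem:two}, applied to the priority order and the list order.

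In slot $t$ the controller performs the following steps.

\begin{enumerate}
\item[(S1)] \emph{Close.} The packets of each job that closes now leave their raw part or runs and form one new run in the same bucket. Their new phases become their recorded phases.

\item[(S2)] \emph{Move.} For $j=\ell,\ldots,1$, in this order, do the following if $2^j\mid t$. Within each residue class of $R_{j-1}$ modulo $2^{j-1}$, add $2^{j-1}$ to the recorded phase of every second packet in priority order. Then \emph{deliver} all of $P_{j-1}$ to $P_j$. Raw packets stay raw and runs stay runs. After all deliveries, put the arriving packets into $R_0$ with phase $0$.

\item[(S3)] \emph{Open.} For each $j$ with $k<j\le\ell$, do the following. If $2^{j-k}\mid t$, open a \emph{fetch job} of level $j-k$, consisting of the packets of $R_j$ of depth at most $4m2^{j-k}$. If $2^j\mid t$, open a \emph{merge job} of level $j$, consisting of all packets in the runs of $P_j$.

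\item[(S4)] \emph{Serve.} Order all entries by increasing level, then by opening time, then with fetch jobs before merge jobs, and then by position. Among the unserved entries of released jobs, mark the first $\mu$ as \emph{served}, or all of them if there are fewer. Blank entries count like the others.

\item[(S5)] \emph{Remove.} Delete the requested packets from all buckets, runs and jobs. Their entries become blank.
\end{enumerate}

The state \emph{in slot $t$} means the state between (S4) and (S5). The \emph{current phase} $\phi_p(t)$ of a packet $p$ is its new phase if it belongs to an open job in which its entry has been served. Otherwise it is the recorded phase.

A packet is \emph{waiting} in slot $t$ if it belongs to an open job and its entry was not served before slot $t$. Its \emph{forecast} $\theta_p(t)$ is then the slot in which the entry would be served if no job were opened after slot $t$.

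\subsubsection{Routing Policy}
For $s\ge1$, call $p$ \emph{free at level $s$} in slot $t$ if
\begin{enumerate}
\item[(F1)] $\delta_p(t)>8m2^s$;
\item[(F2)] $p\in P_j$ for some $j>s$; and
\item[(F3)] $p$ is not waiting, or $\theta_p(t)\ge t+2^s$.
\end{enumerate}
A packet $p$ at the switch leaves the system if it is requested. Otherwise it enters an FDL of delay $2^s$, where $s$ is the largest level at which $p$ is free and
\begin{equation}
\label{eq:route}
 \phi_p(t)\equiv t\pmod{2^s}.
\end{equation}
If there is no such level, we take $s=0$.

\begin{theorem}
\label{thm:wide}
Let $\ell\ge32$, $m\ge128\ell^4$ and $N\le m2^{\ell/2}$. The system above, with $302m$ FDLs of each delay $1,2,\ldots,2^{\ell-1}$, is a double-ended queue of rate $m$ and capacity $N$.
\end{theorem}

We prove Theorem~\ref{thm:wide} in Sec.~\ref{sec:proof}.

\subsection{Construction Cost}

Used directly at rate $1$, Theorem~\ref{thm:wide} would cost $O(\log^5N)$ FDLs. We now remove the lower bound on the rate by letting each real FDL carry $\ell^4$ FDLs of the high-rate queue in successive slots.

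Divide time into \emph{frames} of $f=\ell^4$ slots. On a bundle of $W$ wires, a \emph{position} is a pair consisting of a wire and a slot of the frame.

\begin{lemma}
\label{lem:frame}
Let $W$ be a multiple of $\ell$. With at most $33W$ FDLs one can build an \emph{interchanger} that receives packets on $W$ wires during one frame and emits them $17$ frames later in any prescribed distinct positions. The positions may be prescribed at the end of the input frame.
\end{lemma}

\begin{proof}
First delay every wire by $f$ slots, using $W$ FDLs. The required map is now known, and we extend it to a permutation of all positions. Write the slot number with four digits in base $\ell$.

We use the Slepian--Duguid theorem \cite{benes}: every permutation of a finite product $A\times A'$ is a composition of three permutations that change only the first, only the second, and only the first coordinate, respectively. Applied four times, it factors our permutation into nine. The middle factor changes only the wire, and each of the other eight changes only one digit of the slot. A factor that changes only the wire is performed by the switch.

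Split the wires into groups of $\ell$, numbered $0,\ldots,\ell-1$ within each group. For a digit $h\in\{0,1,2,3\}$, let $E_h$ be the permutation of positions that exchanges this number with the $h$-th digit of the slot. To perform $E_h$, take a packet on wire $a$ of a group in a slot whose $h$-th digit is $b$. Send it through an FDL of delay $f+(a-b)\ell^h$, and then to wire $b$ of the same group. It appears in the next frame, in the correct position. In one slot $b$ is fixed, so different wires of a group need different delays. Thus $2\ell-1$ FDLs per group suffice, which is fewer than $2W$ in all.

A permutation that changes only the $h$-th digit has the form $E_h\pi E_h$, where $\pi$ changes only the wire. We therefore need $16$ exchanges, which use at most $32W$ FDLs and take $16$ frames.
\end{proof}

\begin{theorem}
\label{thm:cost}
For all $N\ge n\ge1$, a double-ended queue of rate $n$ and capacity $N$ can be constructed with one switch and $O(n\log(1+N/n))$ FDLs. The implied constant is absolute.
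\end{theorem}

\begin{proof}
Put $\ell=\max\{32,2\lceil\log_2(N/n)\rceil\}$ and
\[
 f=\ell^4,\quad \Delta=18f,\quad g=128n,\quad m=gf,\quad D=2n\Delta.
\]
A \emph{round} consists of $18$ frames, that is, $\Delta$ slots. We combine a large slow queue with two small fast ones.

\emph{The back store.} This is the queue of Theorem~\ref{thm:wide} with parameters $\ell,m,N$, performing one of its slots in each round. We call that slot a \emph{step}. Take an interchanger with $W=303g\ell$. For each $s<\ell$, join $302g$ of its outputs to $302g$ of its inputs by FDLs of delay $2^s\Delta-17f$. Reserve $g$ further inputs for insertions and $g$ further outputs for removals.

The packets at the switch in step $r$ enter the interchanger during the first frame of round $r$. The step is computed at the end of that frame, and the packets leave the interchanger during the last frame of the round. At most $302m=302gf$ of them are to be delayed by $2^s$ steps. They fit on the $302g$ FDLs of delay $2^s\Delta-17f$, which return them in the first frame of round $r+2^s$. The reserved wires carry up to $m$ insertions and up to $m$ removals in total per step.

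\emph{The front stores.} These are two copies of the queue of Theorem~\ref{thm:wide}, running in real time. Their parameters are $\ell'=2\lceil\log_2(128f)\rceil\ge32$, rate $m'=2g(\ell')^4$, and capacity $m\le m'2^{\ell'/2}$. In each round one copy is called \emph{old} and the other \emph{new}. They exchange roles after every round.

\emph{Operation.} In the rest of this proof, depth refers to the whole queue being emulated, so it changes by at most $n$ per slot. Call a packet \emph{due} if that queue must remove it in the current slot. Due packets have depth at most $n$. The rules are as follows.
\begin{itemize}
\item In each slot, the old store outputs its due packets. During the first frame of a round it also removes its $g$ highest other packets, or all of them if there are fewer. Each of these goes to the back store if its depth exceeds $D$, and to the new store otherwise.
\item In the same slot, the new store then takes in those packets, the external arrivals, and the packets leaving the back store. It outputs its due packets.
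\item In each step, the back store removes all its packets whose depth in the last slot of the first frame is at most $D$.
\end{itemize}

\emph{Correctness.} We argue by induction on time. All requests are for end segments of the store concerned. A front store handles at most $g+n\le m'$ insertions, and at most that many removals at each end, per slot. The back store receives at most $gf=m$ packets per step, removes at most $2D\le m$, and holds at most $N$.

Suppose the new store is empty at the start of a round. During the round it receives at most $n\Delta$ external arrivals. Every other packet it receives was present at the start of the round and has depth at most $D$ at some time in the round. Such a packet has depth at most $D+n\Delta$ in the first slot. The store therefore receives at most
\[
 n\Delta+2(D+n\Delta)=126nf\le m
\]
packets. So its capacity is respected, and it is emptied during the first frame of the next round.

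Finally, consider a packet that is in the back store, including the interchanger, in slot $t$. Either it was sent there in the current round, or it was kept by the step of the previous round. In both cases its depth exceeded $D$ at most $2\Delta-1$ slots ago. Its depth now exceeds $D-n(2\Delta-1)=n$, so it is not due. Hence every due packet is in a front store and is output on time.

\emph{Cost.} The back store uses at most $302g\ell+33W=O(n\ell)$ FDLs. The front stores use $604m'\ell'=O(n\log^5\ell)=O(n\ell)$ FDLs. Since $\ell=O(\log(1+N/n))$, the theorem follows.
\end{proof}

For the converse we follow the counting idea of \cite{sa}, and apply it to both ends of the queue at once.

\begin{theorem}
\label{thm:lower}
If one switch and $M$ FDLs form an $(n,B)$-priority queue, then
\[
 B\le2n\Bigl(\bigl(1+\tfrac1{2n}\bigr)^M-1\Bigr).
\]
\end{theorem}

\begin{proof}
Let the delays be $d_1\le\cdots\le d_M$, and put $S_j=d_1+\cdots+d_j$, with $S_0=0$. Fill the queue with $B$ packets, and then let $d_M$ slots pass without arrivals or requests. Every packet is now in an FDL that it entered during these idle slots. In particular $S_M\ge B$.

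Suppose a packet of depth $r$ entered an FDL of delay $d$ in an idle slot $u$. The input could have continued from slot $u+1$ with $n$ requests per slot, or with $n$ arrivals of top priority per slot. One of these continuations forces the packet out in slot $u+\lceil r/n\rceil$. The controller does not know the future, so $d\le\lceil r/n\rceil$.

Thus all packets of depth at most $n(d_{j+1}-1)$ lie in the first $j$ FDLs. This gives $\min\{B,2n(d_{j+1}-1)\}\le S_j$. As long as $S_j<B$, it follows that $d_{j+1}\le1+S_j/(2n)$, or equivalently
\[
 S_{j+1}+2n\le\bigl(1+\tfrac1{2n}\bigr)(S_j+2n).
\]
Iterate up to the first index at which $S_j\ge B$.
\end{proof}

\begin{corollary}
\label{cor:main}
The bounds \eqref{eq:main} hold for all $n,B\ge1$. The largest buffer of a priority queue constructed from an $(M+2)\times(M+2)$ switch and $M$ FDLs is $2^{\Theta(M)}$, and it is at most $2(3/2)^M-2$.
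\end{corollary}

\begin{proof}
Theorem~\ref{thm:lower} gives
\[
 M_n(B)\ge2n\ln\bigl(1+\tfrac{B}{2n}\bigr)\ge n\ln(1+B/n).
\]
For $B\ge n$, the upper bound is Theorem~\ref{thm:cost} with $N=B+n$. For $B<n$, use $B$ FDLs of delay $1$ and note that $B\le n\log_2(1+B/n)$. The last sentence is the case $n=1$ of \eqref{eq:main} and Theorem~\ref{thm:lower}.
\end{proof}

\begin{remark}
We have not optimized the constants. Our count for the back store is about $1.3\times10^6\,n\ell$ FDLs, so the constructions of \cite{tang,cheng22} are cheaper at every practical size.
\end{remark}

\section{Proof of Theorem~\ref{thm:wide}}
\label{sec:proof}

Steps (S1)--(S5) depend only on the arrivals and requests, so we analyze them first. We show that the phases stay balanced and that every job is served before it closes. We then study the routing policy with an unlimited supply of FDLs of each delay. We show that packets are at the switch when they are needed, and that $302m$ FDLs of each delay are enough.

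\subsection{Buckets and Runs}

A \emph{period} of $P_j$ is a block of $2^j$ slots starting at a multiple of $2^j$. The bucket gains packets only at the start of a period. If $j<\ell$, it is emptied at the start of every second period. Hence a packet spends at least $2^j$ slots in $P_j$ before moving to $P_{j+1}$. Induction on $j$, and \eqref{eq:cap} for $j=\ell$, give
\begin{equation}
\label{eq:size}
 |P_j|\le2m2^j.
\end{equation}

Jobs on $P_j$ have level at most $j$, so they close by the start of the next period. Thus no packet enters or leaves a bucket by (S2) while a job on that bucket is open. A bucket has at most one open fetch job and one open merge job, and these are disjoint. At most $2\ell$ jobs are open in any slot.

\begin{lemma}
\label{lem:buckets}
The following hold at all times and for every $j$.
\begin{enumerate}
\item[(a)] Every run with its recorded phases, and every open job with its new phases, is $(s,2)$-balanced for all $s\le\ell$.
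\item[(b)] $R_j$ with its recorded phases is $(j,j)$-balanced.
\item[(c)] $P_j$ has at most $3K+2$ runs, and at most $2K+2$ when a merge job is opened on it.
\item[(d)] The runs of $P_j$ contain at most $m2^j/\ell$ packets.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This holds at opening by Lemma~\ref{lem:two}. Afterwards the set only loses end segments in (S5), until a merge job absorbs it whole.

(b) We use induction on $j$, the case $j=0$ being trivial. Raw phases in $P_{j-1}$ lie in $[0,2^{j-1})$. In (S2), an interval that has $a$ packets in one class modulo $2^{j-1}$ gets at most $(a+1)/2$ in each of the two corresponding classes modulo $2^j$. So the raw packets of one delivery to $P_j$ form a $(j,j/2)$-balanced set.

While in $P_j$, this set loses only end segments, either in (S5) or when a fetch job closes. If $j<\ell$, then $R_j$ is what remains of at most two deliveries. If $j=\ell$, then by \eqref{eq:cap} every fetch job takes all of $R_\ell$, so $R_\ell$ is what remains of one delivery.

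(c) Buckets with $j\le k$ have no runs, so let $j>k$. The merge job of a period absorbs all runs that exist when it is opened. After (S1) at the start of the next period, $P_j$ therefore has at most $K+1$ runs: one from that merge job and $K$ from fetch jobs. The same bound holds for $P_{j-1}$ at that moment. So after (S2) there are at most $2K+2$ runs in $P_j$. At most $K$ more are added during the period.

(d) For $j=\ell$ use \eqref{eq:cap}. For $k<j<\ell$, consider the packets fetched from $P_j$ during one period. Each had depth at most $4m2^j/K$ when its job was opened, and $P_j$ gains nothing during the period. So, for the rest of the period, each survivor is among the $4m2^j/K$ highest or the $4m2^j/K$ lowest packets of $P_j$. At most $8m2^j/K$ of them survive.

Let $\sigma_j$ be the largest number of packets ever in runs of $P_j$. Between two emptyings there are two deliveries and two periods, so
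\[
 \sigma_j\le2\sigma_{j-1}+16m2^j/K,\qquad\sigma_k=0.
\]
Hence $\sigma_j\le16\ell m2^j/K\le m2^j/\ell$.
\end{proof}

\begin{corollary}
\label{cor:count}
Let $s\le j$, and let $I$ be an interval of $P_j$. The number of packets of $I$ whose current phase lies in a given class modulo $2^s$ is at most
\[
 2|I|/2^s+7K+\ell\,2^{j-s}.
\]
The last term can be omitted if $I$ has no raw packet.
\end{corollary}

\begin{proof}
A current phase is either a recorded phase or a new phase. The set $I$ meets $R_j$, each run and each open job in an interval. By Lemma~\ref{lem:buckets}, recorded phases contribute at most $|I|/2^s+2(3K+2)$, plus $j2^{j-s}$ if there are raw packets. New phases contribute at most $|I|/2^s+4$. Finally, $6K+8\le7K$.
\end{proof}

The term $\ell2^{j-s}$ is large when $j$ is much larger than $s$. The next lemma shows that the raw packets of such a bucket are far from both ends of the queue.

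\begin{lemma}
\label{lem:deep}
If $j\ge k+2$ and $p\in R_j$ in slot $t$, then $\delta_p(t)>m2^{j-k-1}$.
\end{lemma}

\begin{proof}
Put $i=j-k$, and let $t_0$ be the largest multiple of $2^i$ not exceeding $t$. The packet entered $P_j$ at a multiple of $2^i$, hence no later than $t_0$.

Suppose it entered before $t_0$. Since it is still raw, it was not in the fetch job opened on $P_j$ at $t_0-2^i$. Its depth then exceeded $4m2^i$. Fewer than $2\cdot2^i$ slots have passed, so $\delta_p(t)>2m2^i$ by \eqref{eq:lip}.

Suppose it entered at $t_0$. Then it was in $P_{j-1}$ at $t_0-2^{i-1}$, and it was not in the fetch job opened on that bucket in that slot. Its depth then exceeded $4m2^{i-1}$. Fewer than $3\cdot2^{i-1}$ slots have passed, so $\delta_p(t)>m2^{i-1}$.
\end{proof}

\subsection{No Late Job}

\begin{lemma}
\label{lem:work}
Let $T$ be a block of $2^i$ slots starting at a multiple of $2^i$. The jobs of level at most $i$ opened in $T$ have at most $13m2^i$ entries in total.
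\end{lemma}

\begin{proof}
We count the entries as they are at opening.

\emph{Packets in fetch jobs.} Each packet is fetched at most once. A packet counted here has depth at most $4m2^i$ at some time in $T$. So it either arrives during $T$ or has depth at most $5m2^i$ in the first slot of $T$. There are at most $11m2^i$ such packets.

\emph{Packets in merge jobs.} For each $j\le i$, at most $2^{i-j}$ merge jobs are opened on $P_j$. By Lemma~\ref{lem:buckets}(d), each has at most $m2^j/\ell$ packets. The total is at most $m2^i$.

\emph{Blanks.} Let $X$ be a job of level $i'$, with $y$ as in the definition of its list. A fetch job on $P_j$ consists of two end segments of $R_j$, and $R_j$ is $(i',jK)$-balanced because $i'=j-k$. A merge job is a union of at most $2K+2$ runs, each of which is $(i',2)$-balanced. In both cases $y\le|X|/2^{i'}+2\ell K$. So the list has at most $2\ell K2^{i'}$ blanks. Jobs of one kind on one bucket thus contribute at most $2\ell K2^i$ blanks during $T$. The total is at most $4\ell^2K2^i\le128\ell^42^i\le m2^i$.
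\end{proof}

\begin{lemma}
\label{lem:late}
Every entry is served before the slot in which its job closes.
\end{lemma}

\begin{proof}
Otherwise take a late job with the earliest closing slot. Let it have level $i$ and opening slot $t_0$. In each of the $2^{i-1}$ slots from its release until just before its closing, $\mu$ entries of level at most $i$ are served. Jobs of level at most $i$ opened before $t_0$ closed by $t_0$ and were not late. So all these entries belong to jobs opened in $[t_0,t_0+2^i)$. Those jobs also have an unserved entry, so they have more than $\mu2^{i-1}=13m2^i$ entries. This contradicts Lemma~\ref{lem:work}.
\end{proof}

Consequently, closing a job changes no current phase. The current phase of a packet changes only when its entry is served, or by the addition of $2^j$ when it moves from $P_j$ to $P_{j+1}$.

We extend forecasts to all entries. For an entry $e$ of a job opened by slot $t$, let $\theta_e(t)$ be its service slot if no job were opened after slot $t$. At most $\mu$ entries have the same forecast, and forecasts are nondecreasing along a list. If $e$ is served in slot $t$, then $\theta_e(t)=t$.

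\begin{lemma}
\label{lem:forecast}
For each entry $e$, the forecast $\theta_e(t)$ is nondecreasing in $t$.
\end{lemma}

\begin{proof}
Consider the entries that precede $e$ in the order of (S4). Let $A(u)$ of them be released in slot $u$, and let $Q(u)$ of them be released and unserved just before (S4) in slot $u$. Then
\[
 Q(u+1)=\max\{Q(u)-\mu,0\}+A(u+1).
\]
The entry $e$ is served in the first slot $u$, from its release on, with $Q(u)<\mu$. Adding jobs can only increase $A$, and hence $Q$.
\end{proof}

\subsection{Availability at the Switch}

\begin{lemma}
\label{lem:available}
A packet is at the switch in every slot in which it is requested or its entry is served.
\end{lemma}

\begin{proof}
Suppose $p$ enters an FDL of delay $2^s$ in slot $u$, and let $u<t<u+2^s$. Then $s\ge1$, so $p$ was free at level $s$ in slot $u$. By (F1) and \eqref{eq:lip}, its depth exceeds $7m2^s$ as long as it is in this FDL. So it is not requested in slot $t$.

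Suppose its entry is served in slot $t$, in a job of level $i$ opened at $t_0$. If $t_0\le u$, then $p$ was waiting in slot $u$. Lemma~\ref{lem:forecast} and (F3) give $t\ge\theta_p(u)\ge u+2^s$, a contradiction.

So $u<t_0<t$. For a fetch job, $7m2^s<\delta_p(t_0)\le4m2^i$, and hence $s\le i-1$. For a merge job, $p$ was in a bucket of index at most $i$ in slot $u$, so (F2) again gives $s\le i-1$. In both cases $t\ge t_0+2^{i-1}>u+2^s$, a contradiction.
\end{proof}

\subsection{Absence of Collisions}

We first show that a packet uses a short FDL only if it was recently prevented from using a longer one.

\begin{lemma}
\label{lem:reason}
Suppose $p$ enters an FDL of delay $2^s$ in slot $t$, and put $v=t-2^s$. Then in some slot of $[v,t]$ the packet is either not present or not free at level $s+1$.
\end{lemma}

\begin{proof}
Suppose not. By (F3), no entry of $p$ is served in $[v,t]$. Together with (F2), this shows that its current phase is constant modulo $2^{s+1}$ on $[v,t]$. In slot $t$, congruence \eqref{eq:route} holds for $s$ and fails for $s+1$. Therefore
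\[
 v\equiv\phi_p(v)\pmod{2^{s+1}}.
\]

Let $u\le v$ be the last slot up to $v$ in which $p$ entered an FDL, and let $2^{s'}$ be the delay of that FDL. Then $v<u+2^{s'}\le t$. We claim that $u\equiv\phi_p(v)\pmod{2^{s'}}$. This is trivial for $s'=0$. For $s'\ge1$ it follows from \eqref{eq:route} in slot $u$. Indeed, no entry of $p$ is served in $(u,v]$ by Lemma~\ref{lem:available}, and by (F2) a move adds only a multiple of $2^{s'}$ to its phase.

If $s'\ge s+1$, then $u+2^{s'}-v$ is a multiple of $2^{s+1}$ lying in $(0,2^s]$, which is impossible. If $s'\le s$, then $v-u$ is a multiple of $2^{s'}$ lying in $[0,2^{s'})$, so $u=v$. But in slot $v$ the packet was free at level $s+1$ and satisfied \eqref{eq:route} for $s+1$. The routing policy then gives $s'\ge s+1$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:load}
For every $s$ and $t$, at most $302m$ packets enter FDLs of delay $2^s$ in slot $t$.
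\end{lemma}

\begin{proof}
All these packets satisfy \eqref{eq:route} and lie in buckets of index at least $s$. We divide them into three classes.

\emph{Class 1: packets in $P_j$ with $s\le j\le s+3$.} Apply Corollary~\ref{cor:count} to these whole buckets, and use \eqref{eq:size}. The class has at most
\[
 60m+28K+15\ell
\]
packets.

\emph{Class 2: other packets of depth at most $21m2^s$.} There are at most $42m2^s$ present packets of such depth. Those in buckets of index at least $s+4$ form at most two intervals per bucket, so at most $2\ell$ intervals in all. By Lemma~\ref{lem:deep}, these intervals contain raw packets only if $j\le s+k+5$. By Corollary~\ref{cor:count}, the class has at most
\[
 84m+14K\ell+2\ell\sum_{j=s}^{s+k+5}2^{j-s}\le84m+142K\ell
\]
packets.

\emph{Class 3: the remaining packets.} Let $p$ be one of them, and put $v=t-2^s$. The packet has passed through $P_{s+3}$, where it spent at least $2^{s+3}$ slots. So throughout $[v,t]$ it is present and in a bucket of index at least $s+3$. Its depth throughout $[v,t]$ exceeds $20m2^s$. Thus (F1) and (F2) hold at level $s+1$ on $[v,t]$. By Lemma~\ref{lem:reason}, there is a slot $t'\in[v,t]$ in which $p$ is waiting in some job $X$ and
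\begin{equation}
\label{eq:soon}
 \theta_p(t')<t'+2^{s+1}\le v+3\cdot2^s.
\end{equation}

We claim that every job that contains $p$ and is open in some slot of $[v,t]$ has level at least $s+3$. For a merge job, the level is the index of the bucket. For a fetch job of level $i\le s+2$, \eqref{eq:lip} would give
\[
 \delta_p(t)\le4m2^i+m(2^i+2^s)\le21m2^s,
\]
which is excluded. This proves the claim.

Hence any job containing $p$ that is opened in $(v,t]$ is released after slot $v+4\cdot2^s$. This has two consequences. First, by \eqref{eq:soon}, $X$ was opened by slot $v$. So $p$ is waiting in $X$ in slot $v$, and Lemma~\ref{lem:forecast} gives
\[
 v\le\theta_p(v)<v+3\cdot2^s.
\]
Second, no later job serves $p$ by slot $t$. So $\phi_p(t)$ is either its old phase or its new phase in $X$.

At most $3\mu2^s$ entries have their forecast at time $v$ in $[v,v+3\cdot2^s)$. They occupy consecutive positions in each of the at most $2\ell$ lists open in slot $v$. Consider $a$ consecutive positions in a list of level at least $s$. By the construction of the list, at most $a/2^s+1$ of them hold a packet whose old phase is congruent to $t$ modulo $2^s$. By Lemma~\ref{lem:two} for the list order, at most $a/2^s+2$ hold a packet whose new phase is. So the class has at most
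\[
 6\mu+6\ell=156m+6\ell
\]
packets.

The three bounds add up to at most $300m+144K\ell$. Since $K<32\ell^2\le\ell^3$, we have $144K\ell\le144\ell^4\le2m$.
\end{proof}

\subsection{Completing the Proof}

The routing policy uses only past and current information. By (F2), it selects only the delays $1,2,\ldots,2^{\ell-1}$. By Lemma~\ref{lem:load}, the packets that select one delay in one slot can be given distinct FDLs among the $302m$ available. So no packet collides with another, and every packet stays in the system until it is requested. By Lemma~\ref{lem:available}, each requested packet is at the switch in the slot of the request, and it leaves in that slot. This proves Theorem~\ref{thm:wide}.\hfill$\square$

\section{Related Work}
\label{sec:related}

\begin{itemize}
\item \emph{Priority queues.} The polynomial constructions \cite{sa,chiu1,chiu2,datta} route packets by sorting those that are at the switch. They were extended to several inputs and outputs in \cite{mimo}. The closest earlier work is \cite{tang}, together with its refinement \cite{cheng22}. From \cite{tang} we take the dyadic scales of rank, measured from both ends of the queue, and the use of the fact that ranks change slowly. That construction has $\Theta(\log B)$ scales, each with its own multiplexers, and so it uses $\Theta(\log^2B)$ FDLs. Kogan and Keslassy \cite{kk} obtain logarithmic cost under a weaker notion of emulation, which allows departures to be late by a bounded amount.

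\item \emph{Other optical elements.} The logarithmic constructions of multiplexers, FIFO queues and LIFO queues \cite{mux,fifo,lifo} exploit an order of service that is fixed by the arrival times. Corollary~\ref{cor:main} shows that arbitrary priorities cost only a constant factor more in FDLs. Lemma~\ref{lem:frame} is a version of the classical time slot interchangers based on rearrangeable networks \cite{benes,tsi}.

\item \emph{Data structures and scheduling.} Several parts of the controller have well-known counterparts. Buckets of doubling size come from the logarithmic method of Bentley and Saxe \cite{bs}. Splitting a sorted set into alternate elements, with errors that add over the levels, is the device of Munro and Paterson \cite{mp}. Keeping a small, regularly refilled buffer of extreme elements for each large group is common in priority queues for memory hierarchies, for example \cite{sanders}. Step (S4) is a form of rate-monotonic scheduling \cite{ll}.
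\end{itemize}

\section{Conclusion}
\label{sec:conclusion}

One switch and $M$ fiber delay lines can emulate a priority queue with buffer $2^{\Theta(M)}$. With $n$ inputs and $n$ outputs, $\Theta(n\log(1+B/n))$ delay lines are necessary and sufficient for buffer $B$. The constant factor remains open. For $n=1$, the base of the exponential is greater than $1$ and at most $3/2$, and our construction gives a base very close to $1$. It would be valuable to find the optimal base, and to find a logarithmic construction that is competitive at practical buffer sizes.

\end{document}
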